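\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\lend}{{\vdash}}
\newcommand{\dia}{{\diamond}}
\title{Regular affine actions of finitely generated free groups and left braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every $n\ge2$ we construct a nonabelian free subgroup of finite rank
in $\ZZ^n\rtimes\SL_n(\ZZ)$ that acts regularly on $\ZZ^n$. This gives a
left brace with additive group $\ZZ^n$ whose multiplicative group is
finitely generated and nonsolvable, and it strengthens Gong's solution of
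Problem 20.126 of the Kourovka Notebook, where the rank is infinite.
The bound on $n$ is sharp. In the plane, finitely many affine maps
simulate a reversible machine, which is programmed to join their orbits
without closing a cycle. On $\ZZ^3$ we give explicit regular affine
actions of the free groups of all finite ranks $r\ge2$.
\end{abstract}

\section{Introduction}
Problem 20.126 of the Kourovka Notebook \cite{KN}, due to Bardakov,
Neshchadim and Yadav, concerns left braces whose additive group is
finitely generated. Can the multiplicative group be nonsolvable, and can
it contain a nonabelian free group? Recall that a left brace carries two
group laws $+$ and $\circ$, the first abelian, with
$x\circ(y+z)+x=(x\circ y)+(x\circ z)$. Gong \cite{Gong} answered both
questions by finding a free subgroup of infinite rank in
$\ZZ^2\rtimes\SL_2(\ZZ)$ that acts regularly, that is, freely and
transitively, on $\ZZ^2$. We show that the rank can be finite.

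\begin{theorem}\label{main}
For every $n\ge2$ the group $\ZZ^n\rtimes\SL_n(\ZZ)$ contains a
nonabelian free subgroup of finite rank acting regularly on $\ZZ^n$.
Hence $\ZZ^n$ is the additive group of a left brace whose multiplicative
group is nonabelian, free and finitely generated.
\end{theorem}

The affine group of $\ZZ$ is dihedral, so the range of $n$ is optimal.
In dimension three we also reach the least possible rank.

\begin{theorem}\label{three}
The maps
\[
 a(x,y,z)=(y-x,\ 2y-x,\ z+1),\qquad b(x,y,z)=(y,\ -1-x-2y,\ z)
\]
freely generate a group acting regularly on $\ZZ^3$. For every finite
$r\ge2$, the free group of rank $r$ is the multiplicative group of a
left brace with additive group $\ZZ^3$.
\end{theorem}

The rank that we obtain in the plane is very large. We do not know
whether rank two is possible there.

Sat\^o \cite{Sato} found a free affine action of a free group of rank two
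on $\ZZ^2$, but it has infinitely many orbits, as explained in
\cite{Gong}. The braces on $\ZZ^2$ with socle of finite index are
classified in \cite{BEKP}; their multiplicative groups are wallpaper
groups. Two-sided braces on $\ZZ^n$ have solvable multiplicative group by
a theorem of Nasybullov \cite{Nas}. Gong obtains transitivity by spending
a new generator on each missing orbit. From his paper we take the plan of
joining orbits one at a time, together with the use of least points and of
high powers of hyperbolic matrices with disjoint domains.

With finitely many generators, the joins must come from long words. We
produce them by a reversible machine whose tape is stored in the digits
of the two coordinates, as in Moore's generalized shifts \cite{Moore}.
Its instructions are rational affine maps defined on congruence classes,
and it creates one join for each word that it accepts. Lemma~\ref{local}
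replaces each instruction by three integral affine maps of the whole
plane. The recursion theorem then lets the machine choose the joins needed
by the very group that contains it.

\section{Paths of a reversible machine}\label{machine}
Our machines have one tape. A rule either rewrites the scanned symbol,
$(q,\sigma)\to(q',\sigma')$, or changes the state from $q$ to $q'$ and
shifts the head by one cell. A machine is \emph{reversible} if distinct
rules with the same source $q$ are rewriting rules with different
$\sigma$, and distinct rules with the same target $q'$ are rewriting
rules with different $\sigma'$. The next lemma is due to Lange, McKenzie
and Tapp \cite{LMT}; its last step goes back to Bennett \cite{Bennett}.

\begin{lemma}\label{LMT}
From a deterministic linear-space algorithm for $E\subset\{1,2\}^*$ one
can effectively construct a reversible machine with the following
properties. Its initial state $q_0$ is the target of no rule, and its
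final state $q_f$ is the source of no rule. Started on the first cell of
the tape $\dia\,\omega\,3$, with $\omega\in\{1,2\}^*$, it stays on these
cells and reaches $q_f$ if and only if $\omega\in E$. In that case the
tape and the head end as they began.
\end{lemma}
\begin{proof}
We recall the argument, since we need this normal form. Take a
deterministic machine for $E$ that stays on the given cells and keeps its
input on a read-only track. Let it begin with a reversible pass checking
that the head starts on $\dia$ and that the work track is blank. We may
assume that no rule enters the initial state or leaves the accepting state.
In the finite undirected graph of configurations, the starting
configuration is then a leaf, and no other configuration of its component
is in the initial state. This component contains an accepting
configuration exactly when $\omega\in E$, and in that case it is a tree.

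The edges at a configuration are determined by the state and the scanned
symbol; order them cyclically. Leaving each configuration by the edge
following the edge of arrival is a reversible procedure. Stop it on
meeting the accepting state or on returning to the initial state. In a
tree it visits all vertices before returning. After acceptance, run the
procedure backwards in a second copy of its states.
\end{proof}

Fix such a machine, with alphabet $\Sigma$. Choose a large prime $B>100$.
Identify the symbols $\sigma\in\Sigma$, dotted copies $\dot\sigma$ of
them, and one more symbol $\lend$ with distinct base-$B$ digits in
$\{1,\dots,B-2\}$, so that $1,2,3$ denote themselves. Put $\kappa=100B^2$.

We work with triples $(p;u,h)$, where $p$ is one of finitely many
\emph{modes}, $u\in\ZZ$ and $h\in\ZZ+\frac12$. A mode is right, left or
terminal. Put $y=h-\frac12$, and put $s=u+\kappa h$ in a right mode and
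$s=u-\kappa h$ in a left mode. In the integer coordinates $(s,y)$ we use
four kinds of instruction from a mode $p$ to a mode $p'$:
\[
\begin{array}{lll}
\text{right move}&(s,By+a)\mapsto(Bs+b,y)&p,p'\text{ right},\\
\text{left move}&(Bs+a,y)\mapsto(s,By+b)&p,p'\text{ left},\\
\text{right turn}&(s,By+a)\mapsto(s,By+b)&p\text{ right},\ p'\text{ left},\\
\text{left turn}&(s,y)\mapsto(s+3\kappa h,y)&p\text{ left},\ p'\text{ right}.
\end{array}
\]
Here $a,b$ are digits. We write $p\xrightarrow{a|b}p'$ for the first three
kinds, which are distinguished by the modes, and $p\to p'$ for the last.

Each state $q$ has left modes $\overleftarrow q,q^-$ and right modes
$q^+,\overrightarrow q$, with instructions
\[
 \overleftarrow q\xrightarrow{\sigma|\sigma}\overleftarrow q\ \ (q\ne q_0),\quad
 \overleftarrow q\xrightarrow{\lend|\lend}q^-,\quad
 q^-\to q^+\ \ (q\ne q_f),\quad
 q^+\xrightarrow{\lend|\lend}\overrightarrow q,\quad
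 \overrightarrow q\xrightarrow{\sigma|\sigma}\overrightarrow q
\]
for all $\sigma\in\Sigma$. A rewriting rule gives
$\overrightarrow q\xrightarrow{\dot\sigma|\dot\sigma'}\overleftarrow{q'}$.
A shift rule gives
$\overrightarrow q\xrightarrow{\dot\sigma|\sigma}\hat q
\xrightarrow{\sigma'|\dot\sigma'}\overleftarrow{q'}$ for all
$\sigma,\sigma'\in\Sigma$, where the new mode $\hat q$ is right or left
according to the direction of the shift. Thus, in mode $q^-$, the digits
of $y$ read from the last one are $\lend$ followed by the tape, with the
scanned cell dotted. One sweep from $q^-$ to $q'^-$ executes one rule.

Two more left modes $o,o'$ load an input from the digits of $s$:
\[
 o\xrightarrow{3|3}o',\qquad o'\xrightarrow{r|r}o'\ \ (r=1,2),\qquad
 o'\xrightarrow{\dot\dia|\dot\dia}\overleftarrow{q_0}.
\]
The terminal modes are $f_0,f_1$. They are entered by the \emph{exit}
$(q_f^-;u,h)\mapsto(f_0;u+\kappa h,h)$. The \emph{terminal instructions},
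written in the coordinates $(u,y)$, are
\[
 (f_0;u,B^2y+B\dot\dia+\lend)\mapsto(f_1;B^2u+3,y),\qquad
 (f_1;u,By+r)\mapsto(f_1;Bu+r,y)\ \ (r=1,2).
\]

Now take a second copy $p^*$ of every mode. Each step
$(p;u,h)\mapsto(p';u',h')$ gives a step of the second copy, namely
\[
 (p'^*;u',-h')\mapsto(p^*;u,-h)
 \qquad\text{or}\qquad
 (p'^*;-u',-h')\mapsto(p^*;-u,-h).
\]
The latter formula is used for the terminal instructions and the former
for all others, including the exit. Join the copies by the \emph{crossing}
\[
 (o^*;u,h)\mapsto(o;\,u+\kappa(2h+1),\,h+1).
\]
The instructions leaving any one mode have disjoint domains, and those
entering it have disjoint images. This is seen from the last digit read
or written, using the reversibility of the machine.

Let $X=\ZZ\times(\ZZ+\frac12)$, a translate of $\ZZ^2$, with coordinates
$(U,h)$ and the Euclidean norm. Choose a large odd $M\equiv1\pmod B$ and
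distinct integer labels $\ell(p)$ with $|\ell(p)|<M/2$,
$\ell(p^*)=-\ell(p)$ and $\ell(f_1)=1$. Identify $(p;u,h)$ with
$(Mu+\ell(p),h)\in X$. Every instruction is then the restriction of a
rational affine map of determinant one. Its domain and its image are each
defined by the residue of $U$ modulo $M$ and at most one congruence, on
$y$, $s$ or $u$, modulo a power of $B$. So both are cosets of sublattices
with \emph{cyclic quotient of odd order}.

Let $\cG$ be the graph on $X$ whose edges are the steps of all
instructions. Each vertex has at most one incoming and one outgoing edge.
The only edges that change the sign of $h$ are the crossing edges
$(o^*;u,-\frac12)\mapsto(o;u,\frac12)$, which we call \emph{bridges}.
A bridge is a \emph{link} if the path continuing it reaches the mode
$f_0$ with $u=0$.

\begin{lemma}\label{links}
The links correspond bijectively to the words $\omega=r_1\dots r_k\in E$.
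Let $z=(f_1;u,y+\frac12)$, where $u$ has base-$B$ expansion
$3r_1\dots r_j$ and $y$ has expansion $3r_k\dots r_{j+1}$. Then the path
through the link of $\omega$ contains $z$ on one side of the link and
$-z$ on the other.
\end{lemma}
\begin{proof}
After a bridge we have $y=0$. The path reaches $q_0^-$ exactly when it
reads from $s$ digits $3,r_k,\dots,r_1,\dot\dia,\lend$ with
$r_i\in\{1,2\}$. Then $y$ holds the starting tape for $\omega$, and what
remains of $s$ is an arbitrary integer $s_0$. Each sweep adds to $s$ an
amount independent of $s_0$. Hence $f_0$ is reached if and only if
$\omega\in E$, and exactly one $s_0$ gives $u=0$ there. The terminal steps
then lead to $z$. On the other side of the link, the mirror image of the
path leads to $(f_0^*;0,-h)$, which is the negative of $(f_0;0,h)$.
By definition the terminal steps of the two copies are negatives of each
other.
\end{proof}

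Let $\cG_0$ be $\cG$ with the links deleted, and put
\[
 \Omega=\{(U,h)\in X:\ |h|>10,\ \tfrac12<U/(Mh)<4\}.
\]

\begin{lemma}\label{paths}
The graph $\cG_0$ is a forest, and one can decide whether two points lie
in the same component. Each component contains at most one point of
$\Omega$. There is a computable $C\ge1$ such that $\|x\|\le C\|z\|$
whenever $x\in\Omega$ and $z$ lie in the same component.
\end{lemma}
\begin{proof}
Points without a mode are isolated and can be ignored. Cut $\cG$ at all
bridges and call the components \emph{strands}. On a strand $h$ has a
constant sign $\varepsilon$. For a step $(u,h)\mapsto(u',h')$ let $\lambda$
be the coefficient of $u$ in $u'$. Define the \emph{depth} $i$ along a
strand by adding $\log_B\lambda$ at each step. Apart from the crossing, no
instruction reads or writes the digits $0$ and $B-1$ in $y$. Hence $i$
plus the number of digits of $|h|-\frac12$ is constant, except that it
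may change by one at the crossing. Therefore
\begin{equation}\label{height}
 |h|B^{i}\ \text{ varies by a bounded factor along a strand.}
\end{equation}
Here and below the bounds depend only on $B$ and $M$.

In the first copy, $u'-\lambda u$ equals $\kappa(Bh-h')+b$ for a right
move, $\kappa(h'-h/B)-a/B$ for a left move, $\kappa(h+h')$ for a right
turn, and $\kappa h$ for a left turn or the exit. For the crossing it
equals $\kappa(h+h')$. Within a strand each of these has sign
$\varepsilon$ and absolute value at least $\frac\kappa2\max(|h|,|h'|)$.
Passing to the second copy loses at most a factor $B$. So every
nonterminal step of a strand satisfies
\begin{equation}\label{shear}
 \varepsilon(u'-\lambda u)\ge50B\max(|h|,|h'|).
\end{equation}
With $\xi=u/h$ and $\xi'=u'/h'$ this gives
\begin{equation}\label{jump}
 \xi\ge-10\ \Longrightarrow\ \xi'>10.
\end{equation}
Call the direction of increasing depth along terminal steps
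\emph{outward}. An outward step preserves the sign of a nonzero $u$ and
multiplies $|u|$ and $|\xi|$ by at least $97$.

A cycle of $\cG$ could contain neither a crossing nor a terminal step.
Counting digits shows that its total change of depth would be zero. But
$\varepsilon uB^{-i}$ increases strictly by \eqref{shear}. Thus $\cG$ is
a forest.

Call a point \emph{central} if $\frac14<|\xi|<5$. Walk along a strand
away from a central point $x$, and normalize $i(x)=0$. If the walk begins
with inward terminal steps, these lead to points with $|\xi|<\frac14$ and
$i<0$. By \eqref{jump}, every other point of the walk has $|\xi|>10$. In
nonterminal modes $\xi$ is positive if we walk forwards and negative if we
walk backwards. In particular $x$ is the only central point of its strand.

We claim that every $z$ on this strand satisfies $\|z\|\ge c|h(x)|$ for a
fixed $c>0$. If $i(z)\le0$, this follows from \eqref{height}. Otherwise
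let $z_1$ follow the last point of depth at most zero on the walk from $x$
to $z$. Then $i(z_1)\in\{1,2\}$ and $|\xi(z_1)|>10$, so $|u(z_1)|$ is at
least a fixed multiple of $|h(x)|$. From $z_1$ to $z$ the depth is
positive. On this part of the walk $|u|B^{-i}$ increases along nonterminal
steps by \eqref{shear}, and $|u|$ increases along terminal steps. Hence
$|u(z)|\ge|u(z_1)|/B$, which proves the claim.

A point $x\in\Omega$ with a mode has $0.45<\xi<4.05$, so it is central and
$\|x\|\le7M|h(x)|$. This settles the assertions about $\Omega$ for a
single strand. Any other component of $\cG_0$ consists of two strands
joined by a bridge that is not a link. They are mirror images under
$(p;u,h)\mapsto(p^*;u,-h)$ as far as the modes $f_0,f_0^*$. If they reach
these modes, they do so with $u=u_0\ne0$. They then continue for equally
many steps, with opposite values of $h$, and with $u=B^j(u_0+\theta)$ and
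$u=B^j(u_0-\theta)$ respectively, where $0<\theta<4/B^2$. So if one strand
contains $x\in\Omega$, the corresponding point of the other has the same
$|h|$ and has $-5<\xi<-\frac14$. It is the unique central point of that
strand. Hence that strand misses $\Omega$, and the claim bounds its norms
from below as well.

It remains to compute components. By symmetry consider the first copy.
A run of consecutive moves or terminal steps is finite, because an
integer has only finitely many digits other than $0$ and $B-1$. So an
infinite path has infinitely many left turns. Between consecutive left
turns the digits appended to $s$ are removed again. The number of digits
of $|h|-\frac12$ is therefore unchanged, and the pair (mode, $h$) at one
left turn determines the pair at the next, independently of $s$. Some pair
must repeat. The component is then a two-sided periodic path without a
crossing, and is an explicit finite union of arithmetic progressions.
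Following a path in both directions until it ends or a pair repeats thus
computes its component in $\cG$. Components containing a bridge are
finite, so links can be recognized.
\end{proof}

\section{Domains for the generators}
Keep $C$ from Lemma~\ref{paths}. We say that a graph on $X$ is
\emph{confined to} $J\subset\Omega$ if it is a forest and, for distinct
$z,z'$ in one component,
\[
 z\notin J\ \Longrightarrow\ z'\in J\ \text{ and }\ \|z'\|>C\|z\|.
\]
The graph of a partial injection $g$ has the edges $\{z,gz\}$. We shall
use the following form of the ping-pong argument. Let $J^+,J^-$ be
disjoint subsets of $\Omega$, and suppose that, wherever the maps are
defined,
\begin{equation}\label{pingpong}
 z\notin J^{\mp}\ \Longrightarrow\ g^{\pm1}z\in J^{\pm}
 \ \text{ and }\ \|g^{\pm1}z\|>C\|z\|.
\end{equation}
Then the graph of $g$ is confined to $J^+\cup J^-$. Indeed, the forward
iterates of a point outside $J^-$ stay in $J^+$ and grow, and likewise for
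the backward iterates of a point outside $J^+$.

Measure directions by $U/(Mh)$. For an open interval
$I\subset(\frac12,4)$ let $\Omega(I)$ consist of the points of $\Omega$
with direction in $I$. For $j=1,3$ put $F_j(U,h)=2(U-jMh)$, which is an
odd integer on $X$.

\begin{lemma}\label{local}
Let $I\subset(\frac12,4)$ be an open interval.
\begin{enumerate}
\item[(a)] If $j\in\{1,3\}$ lies in $I$, then for all large integers $N$
the graph of $T_jz=z+NF_j(z)(jM,1)$ is confined to a subset of $\Omega(I)$.
\item[(b)] For each $c\in\ZZ^2$ there is $L\in\SL_2(\ZZ)$, congruent to
the identity modulo $4MB$, such that the graph of $z\mapsto L(z-c)$ is
confined to a subset of $\Omega(I)$. For $z_0\in X$ the same holds for
$z\mapsto z_0+L(z-z_0)$, once the loop at $z_0$ is deleted.
\item[(c)] For each instruction $\varphi:A_1\to A_2$ there are affine
bijections $P_1,P_2,g$ of $X$ of determinant one, and involutions $R_i$ of
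$A_i$, such that $R_iz$ lies in the $P_i$-orbit of $z$ and
$g=R_2\varphi R_1$ on $A_1$. Moreover the graphs of $P_1$, $P_2$ and
$g|_{X\setminus A_1}$ are confined to disjoint subsets of $\Omega(I)$.
\end{enumerate}
All choices can be made effectively, and in each of these graphs one can
compute the points of least norm in the component of a given point.
\end{lemma}
\begin{proof}
(a) For large $D$ the set $J=\{z:\|z\|>D|F_j(z)|\}$ lies in $\Omega(I)$.
We have $T_j^nz=z+nNF_j(z)(jM,1)$, and $F_j$ is invariant and never zero.
If $z\notin J$ and $n\ne0$, then $\|T_j^nz\|\ge(N-D)|F_j(z)|$. It suffices
to take $N>(C+1)D$.

(b) We argue as in \cite{Gong}. Conjugating by a high power of a parabolic
matrix, we find a hyperbolic $L_0$ in the congruence subgroup with both
eigendirections in $I$. Let $J^+,J^-\subset\Omega(I)$ consist of the
points with directions in small disjoint intervals about the expanding and
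contracting directions. For $z\notin J^-$ the expanding component of $z-c$
has length at least $\delta\|z\|$, with a fixed $\delta>0$. For large $z$
this follows from the direction of $z$. For the finitely many remaining
points it holds because $z-c$ is a nonzero rational vector and the
eigenlines are irrational. The inverse map is treated in the same way, so
\eqref{pingpong} holds for a high power $L$ of $L_0$. The second assertion
has the same proof.

(c) The lattices underlying $A_1,A_2$ have cyclic quotients of the same
odd order $b$. Each contains a primitive vector of $\ZZ^2$, and hence all
vectors congruent to it modulo $b$. The primitive vectors among these have
dense directions. Choose such primitive vectors $v_1,v_2$ with distinct
directions in $I$, so that the linear part of $\varphi$ does not send
$v_1$ to a multiple of $v_2$. Complete $v_i$ to a basis $v_i,w_i$ of
$\ZZ^2$, take $a_i\in A_i$, and use the coordinates
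\[
 z=a_i+x_iv_i+bt_iw_i,\qquad x_i\in\ZZ,\quad t_i\in\tfrac1b\ZZ.
\]
Then $A_i=\{t_i\in\ZZ\}$, and $\|z\|$ is comparable to $|x_i|+|t_i|+1$.
In these coordinates $\varphi$ is an integral affine map, with unimodular
linear part
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
and $\gamma\ne0$. Fix $D$ so large that the sets
$V_i=\{|x_i|>D(|t_i|+1)\}$ are disjoint and lie in $\Omega(I)$.

For large even $k_1,k_2$ and a much larger multiple $N$ of $2b$, define
in the $i$th coordinates
\[
 R_i(x,t)=(x+k_it,\,-t),\qquad
 P_i(x,t)=\bigl(x+Nt+\tfrac12(N-k_i),\ t+1\bigr).
\]
Then $P_i$ is a bijection of $X$ preserving $x+k_it/2-Nt^2/2$. So two
points $(x,t)$, $(x',t')$ of $X$ lie in one $P_i$-orbit exactly when
\begin{equation}\label{parabola}
 t'-t\in\ZZ,\qquad x'-x=\tfrac N2(t'^2-t^2)-\tfrac{k_i}2(t'-t).
\end{equation}
Taking $t'=-t\in\ZZ$ shows that $R_i$ moves each point of $A_i$ within its
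$P_i$-orbit.

Let $g=R_2\varphi R_1$, as an affine map of the real plane. It has
determinant one and maps $A_1$ onto $A_2$. It preserves $X$ provided that
the upper right entry of its matrix,
\[
 (\alpha k_1-\beta)+k_2(\gamma k_1-\delta),
\]
is divisible by $b$. As $\gamma,\delta$ are coprime, we can choose $k_1$
modulo $b$ with $\gamma k_1-\delta$ a unit, and then solve for $k_2$.
Since $b$ is odd, both can still be even and arbitrarily large.

Put
\[
 J^-=\{z\notin A_1:|x_1+k_1t_1|<\tfrac12k_1|t_1|\},\qquad
 J^+=\{z\notin A_2:|x_2+k_2t_2|<\tfrac12k_2|t_2|\}.
\]
Outside $A_i$ we have $|t_i|\ge1/b$, so $J^-\subset V_1$ and
$J^+\subset V_2$ for large $k_i$. Let $z\notin A_1\cup J^-$, and put
$\rho=|x_1+k_1t_1|$. Then $\rho\ge k_1|t_1|/2\ge k_1/(2b)$, and
$\|z\|=O(\rho)$ with a constant independent of $k_1,k_2$. Since
$\gamma\ne0$, for large $k_1$ the coordinates of $\varphi R_1z$ satisfy
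$|t_2|\ge\rho/2$ and $|x_2|=O(\rho)$. For large $k_2$ it follows that
$gz=(x_2+k_2t_2,-t_2)$ lies in $J^+$ and has norm greater than $C\|z\|$.
The same argument applies to $g^{-1}=R_1\varphi^{-1}R_2$. Thus
$g|_{X\setminus A_1}$ satisfies \eqref{pingpong}.

We finally show that the graph of $P_1$ is confined to
$V_1\setminus J^-$; the proof for $P_2$ and $V_2\setminus J^+$ is the
same. It has no cycles, since $t$ increases. Let $z=(x,t)$ lie outside
$V_1\setminus J^-$, and let $z'=(x',t')$ be another point of its orbit.
If $t'=-t$, then $t$ is a nonzero integer because $b$ is odd. So $z\in A_1$
and $|x|\le D(|t|+1)$, whence
\[
 |x'|\ge(k_1/2-D)(|t|+1).
\]
For large $k_1$ this gives $z'\in V_1\cap A_1$ and $\|z'\|>C\|z\|$.
If $t'\ne-t$, then $|t'^2-t^2|\ge(|t|+|t'|)/b$ and $|t|+|t'|\ge1$. Also
$|x|\le2k_1(|t|+1)$. For large $N$, equation \eqref{parabola} gives
\[
 |x'|\ge\frac N{8b}\,(|t|+|t'|+1),
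\]
and again $z'\in V_1\setminus J^-$ and $\|z'\|>C\|z\|$.

All thresholds above are computable. The orbits of $T_j$ and $P_i$ are
given by explicit polynomials. Along an orbit satisfying \eqref{pingpong}
the norm first decreases and then increases. So points of least norm can
be computed.
\end{proof}

\section{Joining the components}
Let $e$ be a program that enumerates pairs $(m,\gamma)$, with $m\ge1$
written in unary and $\gamma\in\{1,2\}^*$. Define
\[
 E_e=\{1^{mt}\gamma1^{mt}:\ e\text{ first outputs }(m,\gamma)
 \text{ at step }t\ge1\}.
\]
To test a word it suffices to run $e$ for as many steps as the word has
letters. So $E_e$ is decidable in linear space, uniformly in $e$. Apply
Section~\ref{machine} to $E=E_e$. Using Lemma~\ref{local} with pairwise
disjoint intervals, choose a finite set $\mathcal S_e$ of generators
consisting of
\begin{itemize}
\item the maps $T_1,T_3$, with $N$ prime to $B$;
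\item a map $S_cz=L_c(z-c)$ for each $c\in\{0,\dots,2MB-1\}^2$;
\item maps $P_1,P_2,g$ for each instruction.
\end{itemize}
The lemma provides graphs $\cH_j$ confined to pairwise disjoint sets
$J_j\subset\Omega$. Let $\cF$ be the union of $\cG_0$ and all $\cH_j$,
with multiple edges retained.

The Schreier graph of $\mathcal S_e$ on $X$ consists of the $\cH_j$ and,
for each instruction, the edges $\{z,gz\}$ with $z\in A_1$. Slide the ends
of such an edge along the orbits of $P_1$ and $P_2$, so that it becomes
$\{R_1z,R_2gz\}=\{R_1z,\varphi R_1z\}$. Sliding does not affect whether
the graph is a tree, and the new edges are exactly those of $\cG$. Hence
\begin{equation}\label{tree}
 \text{the Schreier graph is a tree if $\cF$ together with the links is a tree.}
\end{equation}

\begin{lemma}\label{forest}
The graph $\cF$ is a forest. Uniformly in $e$, one can decide whether two
points lie in the same component of $\cF$.
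\end{lemma}
\begin{proof}
Order $X$ by norm, breaking ties lexicographically. Let $\pi_j(z)$ be the
least point in the $\cH_j$-component of $z$, and let
$W_j=\{z:\pi_j(z)\ne z\}$. Confinement gives $W_j\subset J_j$. Replace
$\cH_j$ by the directed edges $z\to\pi_j(z)$, $z\in W_j$. This affects
neither the components of $\cF$ nor whether it is a forest. Then contract
the components of $\cG_0$. By Lemma~\ref{paths}, each has at most one
outgoing edge.

Follow an edge from $z\in W_j$. If $\pi_j(z)\in J_j$, then $\pi_j(z)$ is
the only point of $\Omega$ in its $\cG_0$-component and belongs to no
$W_i$. So that component has no outgoing edge. Otherwise
$C\|\pi_j(z)\|<\|z\|$, and a point of $\Omega$ in the new component must be
shorter than $z$. Thus every directed path ends, and the contracted graph
is a forest with one sink in each component. The sink can be computed: a
point of $\Omega$ in the $\cG_0$-component of $z$ has norm at most
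$C\|z\|$, so there are only finitely many candidates to test.
\end{proof}

Call $z\in X$ \emph{good} if it has mode $f_1$ and $B\nmid F_3(z)$. Good
points exist, and goodness depends only on $z$ modulo $MB\,\ZZ^2$.

\begin{lemma}\label{good}
\begin{enumerate}
\item[(a)] For a good point $z$ one can compute a pair $(m,\gamma)$ such
that, whenever a word $1^{mt}\gamma1^{mt}$ belongs to $E_e$, its link joins
the $\cF$-component of $z$ to that of $-z$.
\item[(b)] Adding the edges $\{z,-z\}$ for all good $z$ makes $\cF$
connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $z=(f_1;u,y+\frac12)$. The map $T_j$ preserves the mode and adds
$NF_j(z)(j,1)$ to $(u,y)$. So $T_3$ changes $u-y$ by the number $2NF_3(z)$,
which is prime to $B$. Infinitely many powers of $B$ are congruent to $1$
modulo this number, and sums of distinct ones represent every residue.
After applying a power of $T_3$ we may therefore suppose that $\Delta=u-y$
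is a positive multiple of $B$ with all digits $0$ or $1$.

Now $F_1=2M\Delta+2-M\equiv1\pmod B$. The powers of $T_1$ preserve $\Delta$
and move $y$ through a residue class modulo $d=N|F_1|$, which is prime to
$B$. Choose $m\ge1$ with $B^m\equiv1\pmod{d(B-1)}$. Take a long expansion
$31\dots1$, and change $1$ to $2$ in suitably many positions that are
divisible by $m$ and lie above the digits of $\Delta$. This gives a number
$y$ in the required class. Both $y$ and $u=y+\Delta$ have leading digit $3$
and all other digits in $\{1,2\}$. Write their expansions as
$3r_k\dots r_{j+1}$ and $3r_1\dots r_j$, and put $\gamma=r_1\dots r_k$.

Inserting $mt$ digits $1$ after the leading digit of both numbers preserves
$\Delta$ and the class of $y$ modulo $d$. The resulting point $z'$ lies in
the $\langle T_1,T_3\rangle$-orbit of $z$. As the $T_j$ are linear, $-z'$
lies in the orbit of $-z$. Now apply Lemma~\ref{links}.

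(b) Write $\sim$ for connection in the enlarged graph. If $z-c$ is good,
then so is $S_cz$, and
\[
 z\sim S_cz\sim-S_cz=S_c(2c-z)\sim2c-z.
\]
Given $z_1\in X$, choose $c\in\{0,\dots,MB-1\}^2$ with $c-z_1$ good, and
put $z=2c-z_1$. Let $\mathbf e$ be a standard basis vector. Applying the
displayed relation to $c$ and to $c+MB\mathbf e$ gives
$z_1\sim z\sim z_1+2MB\mathbf e$. So each coset of $2MB\,\ZZ^2$ lies in one
component. The maps $S_c$ act on these cosets as the translations by $-c$,
and hence transitively.
\end{proof}

\begin{proof}[Proof of the affine assertion of Theorem~\ref{main}]
We begin with $n=2$. Given $e$, consider the following program $e'$. It
constructs $\mathcal S_e$ and runs through the good points. It selects $z$
if $z$ and $-z$ are not yet connected by $\cF$ and the edges $\{z',-z'\}$
for the points $z'$ already selected. This can be decided by
Lemma~\ref{forest}. For each selected point it outputs the pair given by
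Lemma~\ref{good}(a). By Lemmas~\ref{forest} and \ref{good}(b), adding the
selected edges to $\cF$ yields a tree.

The map $e\mapsto e'$ is computable and defined for every $e$. By Kleene's
recursion theorem \cite[\S11.2]{Rogers}, there is an $e$ such that $e$ and
$e'$ enumerate the same set. For this $e$, every selected point $z$
contributes one word to $E_e$, and there are no other words. The link of
this word joins the $\cF$-components of $z$ and $-z$. Different selected
points join different pairs of components, so they give different links.
Thus $\cF$ together with the links is a tree. By \eqref{tree} so is the
Schreier graph. This means that $\mathcal S_e$ freely generates a group
acting regularly on $X$. A translation conjugates this group into
$\ZZ^2\rtimes\SL_2(\ZZ)$.

For $k\ge1$, repeat the construction with $k$ additional generators of the
second kind in Lemma~\ref{local}(b), all fixing one point $z_0$. The
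Schreier graph becomes a tree with $k$ loops at $z_0$. We obtain a
nonabelian free group $\Gamma$ of finite rank acting transitively on
$\ZZ^2$, in which a point stabilizer $K$ is a free factor of rank $k$.

Now let $n\ge3$. Some free group of finite rank $k$ acts regularly on
$\ZZ^{n-2}$ with linear parts in $\SL_{n-2}(\ZZ)$: use translations if
$n=3$, and induction otherwise. Identify this group with $K$, and let
$\Gamma$ act on $\ZZ^{n-2}$ through a retraction $\Gamma\to K$. The
diagonal action on $\ZZ^2\times\ZZ^{n-2}$ is regular.
\end{proof}

\section{Two generators in dimension three}
\begin{proof}[Proof of the affine assertions of Theorem~\ref{three}]
On $\ZZ^2$ put $t(x,y)=(y-x,2y-x)$ and $\tau(x,y)=(y,-1-x-2y)$. Let $W$ be
the set of points with exactly one negative coordinate. We first show that
every nonzero $t$-orbit meets $W$ exactly once, and that $\langle\tau\rangle$
acts freely with fundamental domain $\ZZ^2\setminus W$.

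A $t$-orbit consists of the pairs $(x_{k-1},x_{k+1})$ for an integer
sequence with $x_{k+1}=x_k+x_{k-1}$. If the sequence is nonzero, then
$x_k=\alpha\phi^k+\beta(-\phi)^{-k}$, where $\phi$ is the golden ratio and
$\alpha\beta\ne0$. For one parity of $k$ the terms have constant sign. For
the other they are strictly monotone and unbounded in both directions.
This proves the first assertion.

A $\tau$-orbit consists of the pairs $(a_j,a_{j+1})$ for an integer
sequence with $a_{j+1}+2a_j+a_{j-1}=-1$. Hence
\[
 a_j+\tfrac14=(-1)^j(\alpha+\beta j),\qquad\beta\in\ZZ+\tfrac12.
\]
The pair lies outside $W$ exactly when $\alpha+\beta j$ changes sign
between $j$ and $j+1$. This happens for exactly one $j$, which proves the
second assertion.

Let $p\in W$, and let $q\notin W$ lie in its $\tau$-orbit. The same formula
gives
\[
 \max_i|q_i+\tfrac14|<|\beta|<\max_i|p_i+\tfrac14|.
\]
So $\|q\|_\infty\le\|p\|_\infty$. The inequality is strict if a coordinate
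of $p$ vanishes, since the other coordinate is then negative. The function
$Q(x,y)=|x^2-3xy+y^2|$ is $t$-invariant and vanishes only at zero. The
signs of the coordinates give $Q(q)\le\|q\|_\infty^2$ and
$Q(p)\ge\|p\|_\infty^2$, the latter strictly unless a coordinate of $p$
vanishes. Therefore $Q(q)<Q(p)$. Induction on $Q$ shows that
$\langle t,\tau\rangle$ is transitive on $\ZZ^2$.

The sets $t^kW$ are pairwise disjoint and omit zero. Every nonzero power of
$\tau_k=t^k\tau t^{-k}$ maps the complement of $t^kW$ into $t^kW$. So every
nontrivial reduced word in the $\tau_k$ moves zero. Each element of the
abstract free group on $t,\tau$ is such a word, possibly empty, times a
power of $t$. Hence the stabilizer of zero in this free group is
$\langle t\rangle$. Since $a$ acts as $t$ and translates the third
coordinate by one, while $b$ acts as $\tau$ and fixes that coordinate, the
free group on $a,b$ acts regularly on $\ZZ^3$.

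The subgroup preserving $\ZZ^2\times(r-1)\ZZ$ has index $r-1$, hence rank
$r$. It acts regularly on this lattice, which is isomorphic to $\ZZ^3$.
\end{proof}

\section{The braces and their cocycles}
\begin{proof}[Completion of the proofs of Theorems~\ref{main} and \ref{three}]
We use the standard passage from regular groups to braces. Let $\Gamma$ be
a group of affine maps acting regularly on $\ZZ^n$. Define
$(g0)\circ y=gy$ for $g\in\Gamma$ and $y\in\ZZ^n$. Then $g\mapsto g0$ is an
isomorphism from $\Gamma$ onto $(\ZZ^n,\circ)$. The brace identity is the
equation $g(y+z)+g0=gy+gz$, which holds for every affine map.
\end{proof}

We also obtain the finite-rank version of the corollary in \cite{Gong}.

\begin{corollary}
For every $n\ge2$ some nonabelian free subgroup $H\le\SL_n(\ZZ)$ of finite
rank has a bijective cocycle $H\to\ZZ^n$ for its natural action.
\end{corollary}
\begin{proof}
Let $\Gamma$ be as in Theorem~\ref{main}. Its translations form an abelian
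normal subgroup of a nonabelian free group, so they are trivial. Taking
linear parts therefore maps $\Gamma$ isomorphically onto a subgroup $H$ of
$\SL_n(\ZZ)$. Under this identification, $g\mapsto g0$ is a cocycle, and it
is bijective because the action is regular.
\end{proof}

\end{document}
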